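# Bounded solutions and their singular support for semilinear generalized Tricomi equations with piecewise smooth initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_t^2u-t^m\Delta u=f(t,x,u)$ with data $(0,\varphi)$, for every $m\in\mathbb N$ and every smooth $f$. A bounded local solution exists for all bounded $\varphi$ when $n=2$, and for all $\varphi$ that are piecewise smooth on polyhedra when $n\ge2$. In the plane, if $\varphi$ jumps across finitely many transversal curves through a point, then near that point $u$ is $C^\infty$ off the cuspidal cone and the characteristic surfaces issuing from the curves. For the four-quadrant problem of Ruan, Witt and Yin, this removes the restriction $m\le9$ and disproves their assertion that $u$ is in general not $C^2$ off these surfaces. We also show that the surfaces do carry singularities. The smoothness result extends to all dimensions for hyperplanes with a common edge of codimension two, and it fails for three independent planes in $\mathbb R^3$.

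## §1. Introduction

Consider the Cauchy problem
$$Pu\equiv\partial_t^2u-t^m\Delta u=f(t,x,u),\qquad u(0,x)=0,\quad\partial_tu(0,x)=\varphi(x),\tag{1.1}$$
where $t\ge0$, $x\in\mathbb R^n$, $n\ge2$ and $m\in\mathbb N$. The function $f$ is real and $C^\infty$, and it vanishes for $x$ outside a fixed compact set. The datum $\varphi$ is real and compactly supported. Put
$$\nu=\frac1{m+2},\qquad\gamma=\frac12-\nu,\qquad\tau=\tau(t)=\frac{2t^{(m+2)/2}}{m+2},\qquad\Gamma_0=\{t>0,\ |x|=\tau\}.$$
We are mainly interested in two classes of data.

$(B_1)$ $n=2$ and $\varphi\in L^\infty$. There are $N\ge0$ smooth curves $\mathcal C_1,\dots,\mathcal C_N$ through $0$, pairwise transversal there, such that on $B(0,R_0)\setminus(\{0\}\cup\bigcup\mathcal C_j)$ the function $\varphi$ is smooth and $|\partial^\alpha\varphi|\le C_\alpha|x|^{-|\alpha|}$ for all $\alpha$.

$(B_2)$ $\varphi$ is a finite sum $\sum\psi_k\mathbf 1_{\Pi_k}$, where $\psi_k\in C_0^\infty(\mathbb R^n)$ and each $\Pi_k$ is an intersection of finitely many half-spaces.

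Under $(B_1)$, let $d_j$ be the signed distance to $\mathcal C_j$, and set $\Gamma_j^\pm=\{t>0,\ d_j(x)=\pm\tau\}$. Both classes contain assumption $(A_3)$ of Ruan, Witt and Yin [11]:

$(A_3)$ $n=2$, and $\varphi=\psi_i$ in the $i$-th quadrant, with $\psi_i\in C_0^\infty(\mathbb R^2)$.

In this case $\Gamma_j^\pm=\{t>0,\ x_j=\pm\tau\}$. Finally, $\mathbb A^\sigma$ denotes the space with norm $\|g\|_{\mathbb A^\sigma}=(2\pi)^{-n}\int(1+|\xi|)^\sigma|\hat g(\xi)|\,d\xi$.

**Theorem 1.1.** *Suppose that either*

*(a) $n=2$ and $\varphi\in L^\infty$, or*

*(b) $\varphi\in\mathbb A^{\sigma-2\nu}$ for some $\sigma>0$, which holds under $(B_2)$.*

*Then, for some $T>0$, (1.1) has a unique solution $u\in L^\infty([0,T]\times\mathbb R^n)$. If also $\varphi\in H^s$ with $s\ge0$, then*
$$u\in C([0,T],H^{s+\frac2{m+2}})\cap C((0,T],H^{s+\frac{m+4}{2(m+2)}})\cap C^1([0,T],H^{s-\frac m{2(m+2)}}).\tag{1.2}$$
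*Under $(B_2)$, every $s<\frac12$ is allowed.*

**Theorem 1.2.** *Assume $(B_1)$. There is $r_*>0$, depending only on the curves and on $R_0$, such that every bounded solution on $[0,T]$ is $C^\infty$ in*
$$\{0<t\le T,\ |x|+\tau<r_*\}\setminus\Big(\Gamma_0\cup\bigcup_j\Gamma_j^\pm\Big).$$
*If the curves are straight lines and $(B_1)$ holds for every $R_0$, one can take $r_*=\infty$.*

**Theorem 1.3.** *Assume $(A_3)$. For every $m$ there is $T>0$ such that the following hold.*

*(i) $u\in C^\infty\big(((0,T]\times\mathbb R^2)\setminus(\Gamma_0\cup\Gamma_1^\pm\cup\Gamma_2^\pm)\big)$.*

*(ii) Let $\varphi$ have a nonzero jump at a point $y\ne0$ of the line $\{x_j=0\}$, and let $0<t\le T$. Then $u(t,\cdot)$ is not in $H^{\frac{m+3}{m+2}}$ on any neighborhood of either point $y\pm\tau e_j$.*

*(iii) If $J=(\psi_1-\psi_2+\psi_3-\psi_4)(0)\ne0$, then $u$ is singular at every point of $\Gamma_0$ with $t\le T$.*

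**Theorem 1.4.** *Assume $(B_2)$, with all $\Pi_k$ bounded by hyperplanes $H_1,\dots,H_N$ through $0$. For some $T>0$ the following hold in $0<t\le T$.*

*(i) $u$ is $C^\infty$ in $\{|x|<\tau\}$.*

*(ii) If every $H_j$ contains $\{x_1=x_2=0\}$, then $u$ is $C^\infty$ off $\{x_1^2+x_2^2=\tau^2\}\cup\bigcup_j\{\operatorname{dist}(x,H_j)=\tau\}$.*

*(iii) Let $n=3$, $f=\zeta(x)u^3$ and $\varphi=\zeta(x)\sum_{i=1}^3\mathbf 1_{\{x_i<0\}}$, where $\zeta\in C_0^\infty$ equals $1$ for $|x|\le10$. Then $u$ is singular at $x=\tau\,(\frac56,\frac56,\frac13)$ for all small $t>0$. These points lie on none of the surfaces $\{\sum_{i\in I}x_i^2=\tau^2\}$, $I\subset\{1,2,3\}$.*

**Remark 1.1.** Under $(A_3)$, Theorem 1.1(iii) of [11] gives existence only for $m\le9$. Theorem 1.1 above gives the same regularity for all $m$, and Theorem 1.3(ii) shows that the exponent $\frac{m+3}{m+2}-$ is optimal. Case (b) also contains the other two classes of data in [11]: one belongs to $(B_2)$, and the other to $H^{n/2-}\subset\mathbb A^{-\nu}$.

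**Remark 1.2.** Theorem 1.3(i) contradicts the last assertion of [11, Theorem 1.1(iii)], namely that in general $u\notin C^2$ off $\Gamma_0\cup\Gamma_1^\pm\cup\Gamma_2^\pm$. The argument for that assertion, [11, (6.27)–(6.29)], differentiates twice under an integral whose integrand has a square-root singularity at an $x$-dependent point. The divergent integral obtained there has to be read as a finite part, and it gives no lower bound for the derivative. For the Riemann data [11, (6.18)], Theorem 1.3 shows that the singular support is exactly $\Gamma_0\cup\Gamma_1^\pm\cup\Gamma_2^\pm$.

**Remark 1.3.** We do not treat mutually tangent curves, and we do not determine the whole singular set for three or more independent hyperplanes.

For the semilinear wave equation, the interaction of conormal waves was analyzed by Bony [3], Melrose and Ritter [7] and Beals [1], and the planar Riemann problem by Chen [4]. Singularities created by three waves were found by Rauch and Reed [10] and studied further by Sá Barreto and Wang [15]. For the Tricomi operator, Beals [2] treated conormal solutions in $H^s$, $s>n/2$.

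After [11], Ruan, Witt and Yin considered higher-order equations with data singular along one hyperplane or at one point [12], mixed-type domains [13], and minimal Sobolev regularity for power nonlinearities [14]. Remark 1.3 of [13] outlines solvability in $L^\infty$ for a related mixed-type problem with bounded data, odd $m$ and $n=2,3$. Theorem 1.1(a) is close to that remark. We know of no earlier smoothness theorem for (1.1) with intersecting jumps.

Let us describe the proofs. Existence follows from an $L^1$ bound for the propagator kernel in the plane, and from the algebra property of $\mathbb A^\sigma$ in general. Smoothness uses the commutator method and the Gagliardo–Nirenberg argument of [7], but with a single vector field $X$. This field is a Lipschitz deformation of the scaling field, tangent to $\Gamma_0$ and to all $\Gamma_j^\pm$. The loss of derivatives at $t=0$ is absorbed by a fractional energy of order $-\gamma>-\frac12$, in which discontinuous coefficients are harmless. Once all $X^ku$ are controlled, the problem is elliptic inside $\Gamma_0$. Outside $\Gamma_0$ it is essentially one-dimensional, and we adapt the transport argument of Rauch and Reed [9]. Theorem 1.4(iii) uses an expansion in the amplitude of the data, as in [5, 10].

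Sections 2 and 3 contain the preliminaries and the linear estimates. The field $X$ is constructed in §4, and existence is proved in §5. The smoothness statements are proved in §6, and the presence of singularities in §7.

We write $\langle z\rangle=(1+|z|^2)^{1/2}$, $\tau'=\tau(t')$ and $H^{s-}=\bigcap_{\delta>0}H^{s-\delta}$. The scaling field is $S=\tau\partial_\tau+x\cdot\nabla=2\nu t\partial_t+x\cdot\nabla$.

## §2. Some preliminaries

**Lemma 2.1.** *Let $\Pi$ be an intersection of finitely many half-spaces, $B$ a ball and $\delta>0$. Then $\psi\mapsto\psi\mathbf 1_\Pi$ is continuous from $C_0^\infty(B)$ to $\mathbb A^{-\delta}\cap H^{\frac12-\delta}$.*

**Proof.** Intersect $\Pi$ with a large cube and triangulate. A partition of unity and affine changes of variables reduce the claim to $\Pi=\{x_1,\dots,x_l>0\}$ with $l\le n$. Integration by parts then gives $|\widehat{\psi\mathbf 1_\Pi}(\xi)|\le C\|\psi\|_{C^n}\prod_i\langle\xi_i\rangle^{-1}$. Both assertions follow. ∎

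The next lemma belongs to the classical symbolic calculus in weighted Wiener algebras; see Leblanc [6]. We include a proof.

**Lemma 2.2.** *Let $0<\sigma\le1$. The map $(t,w)\mapsto f(t,\cdot,w)$, defined for real $w\in\mathbb A^\sigma$, is $C^\infty$ with values in $\mathbb A^\sigma$, and its derivatives are bounded on bounded sets. The same holds if $f$ depends smoothly on further parameters.*

**Proof.** The space $\mathbb A^\sigma$ is a Banach algebra contained in $L^\infty$. Let $\|w\|_{\mathbb A^\sigma}\le M$, $\lambda\in\mathbb R$ and $\Lambda=(1+|\lambda|)^{1/\sigma}$. Split $w=w_0+w_1$, where $\hat w_0=\mathbf 1_{|\xi|\le\Lambda}\hat w$. Then $|\lambda|\,\|w_1\|_{\mathbb A^0}\le M$. Subadditivity of the weight gives $\|w_1^k\|_{\mathbb A^\sigma}\le kM\|w_1\|_{\mathbb A^0}^{k-1}$, and hence
$$\|e^{i\lambda w_1}-1\|_{\mathbb A^\sigma}\le|\lambda|Me^M.$$
The function $w_0$ is real and $|\partial^\alpha w_0|\le M\Lambda^{|\alpha|}$. So for $\zeta\in C_0^\infty$,
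$$\|\zeta e^{i\lambda w_0}\|_{\mathbb A^\sigma}\le C\|\zeta e^{i\lambda w_0}\|_{H^{n+2}}\le C_M\big((1+|\lambda|)\Lambda\big)^{n+2}.$$
Thus $\|\zeta e^{i\lambda w}\|_{\mathbb A^\sigma}$ grows at most polynomially in $\lambda$.

Cut $f$ off for $|u|>M+1$ and take its Fourier transform in $u$. This gives $f(t,x,w)=\int g(t,x,\lambda)\zeta(x)e^{i\lambda w}d\lambda$, where $g$ is rapidly decreasing in $\lambda$ with values in $C_0^\infty$. We may now differentiate under the integral sign any number of times. ∎

**Lemma 2.3.** *Let $n=2$ and $\tau>0$. Suppose that $|b|\le1$, and that $b$ is $C^1$ off the circle $|x|=\tau$ with $|\nabla b|\le||x|-\tau|^{-1}$. Then*
$$\|\langle\tau D\rangle^{-\gamma}(bg)\|_{L^2}\le C_\gamma\|\langle\tau D\rangle^{-\gamma}g\|_{L^2}.$$

**Proof.** By scaling and duality, it suffices to take $\tau=1$ and to show that $b$ is a multiplier of $H^\gamma$. Put $\delta(x)=||x|-1|$. Then $|b(x)-b(y)|\le C\min(1,|x-y|/\delta(x))$, so
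$$\int\frac{|b(x)-b(y)|^2}{|x-y|^{2+2\gamma}}\,dy\le C\delta(x)^{-2\gamma}.$$
Use the difference-quotient norm of $H^\gamma$ together with the fractional Hardy inequality $\int|g|^2\delta^{-2\gamma}dx\le C\|g\|_{H^\gamma}^2$, which holds because $\gamma<\frac12$. ∎

## §3. Estimates for the linear generalized Tricomi equation

Let $j_a(z)=\Gamma(a+1)(z/2)^{-a}J_a(z)$, an even entire function. The standard fundamental system for $y''+t^m\rho^2y=0$ (see [11, 16]) is
$$V_1=j_{-\nu}(\tau\rho),\qquad V_2=t\,j_\nu(\tau\rho).$$
Put $R(t,t',\rho)=V_2(t)V_1(t')-V_1(t)V_2(t')$. The solution of $Pv=F$ with data $(0,\psi)$ is
$$v(t)=R(t,0,|D|)\psi+EF(t),\qquad EF(t)=\int_0^tR(t,t',|D|)F(t')\,dt'.\tag{3.1}$$
A solution of (1.1) means a bounded $u$ satisfying $u=u_0+Ef(\cdot,\cdot,u)$, where $u_0=R(t,0,|D|)\varphi$. By finite speed of propagation, the kernel of $R(t,t',|D|)$ is supported in $|x|\le\tau-\tau'$.

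The asymptotics of Bessel functions give
$$j_a(z)=\sum_\pm e^{\pm iz}b_a^\pm(z),\qquad|\partial_z^kb_a^\pm(z)|\le C_k\langle z\rangle^{-a-\frac12-k}\quad(z\ge0),\tag{3.2}$$
with $b_a^\pm$ elliptic for large $z$.

**Lemma 3.1.** *For $0\le t'\le t$,*
$$|R|\le Ct\langle\tau\rho\rangle^{\gamma-1}\langle\tau'\rho\rangle^{-\gamma}\le C\min(t,\rho^{-2\nu}),\qquad|\partial_tR|\le C\langle\tau\rho\rangle^\gamma\langle\tau'\rho\rangle^{-\gamma}.\tag{3.3}$$
*Consequently, for $v$ as in (3.1), the quantity $\mathcal N[v](t)=\|\langle\tau D\rangle^{-\gamma}\partial_tv\|_{L^2}+t^{-1}\|\langle\tau D\rangle^{1-\gamma}v\|_{L^2}$ satisfies*
$$\mathcal N[v](t)\le C\|\psi\|_{L^2}+C\int_0^t\|\langle\tau'D\rangle^{-\gamma}F(t')\|_{L^2}\,dt'.\tag{3.4}$$

**Proof.** Let $M(t)=t\langle\tau\rho\rangle^{-2\nu}$. It is comparable to $\min(t,\rho^{-2\nu})$, so $M(t')\le CM(t)$. By (3.2) and the identity $2\nu+\gamma=1-\gamma$,
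$$|V_1|+M^{-1}|V_2|\le C\langle\tau\rho\rangle^{-\gamma},\qquad M|\partial_tV_1|+|\partial_tV_2|\le C\langle\tau\rho\rangle^\gamma.$$
This gives (3.3), and Plancherel's theorem gives (3.4). ∎

**Lemma 3.2.** *If $n=2$ and $0\le t'\le t$, then the kernel of $R(t,t',|D|)$ has $L^1$ norm at most $Ct$.*

**Proof.** We decompose dyadically, as is usual for wave multipliers (cf. [8]). On $\tau|\xi|\le2$, $R/t$ is a smooth function of $\tau\xi$ with uniformly bounded derivatives. This part contributes $O(t)$.

Consider a piece with $|\xi|\sim\lambda\ge1/\tau$. By (3.2) and the proof of Lemma 3.1, it is a finite sum of terms $e^{iL|\xi|}b(|\xi|/\lambda)$. Here $|L|\le2\tau$, $\operatorname{supp}b\subset[\frac12,2]$ and $\|b\|_{C^3}\le Ct(\tau\lambda)^{\gamma-1}$. After a rescaling that preserves the $L^1$ norm, the kernel of such a term at radius $r$ is
$$\frac1{2\pi}\int J_0(r\rho)e^{iL\lambda\rho}b(\rho)\rho\,d\rho=O\big(\|b\|_{C^3}\langle r\rangle^{-1/2}\langle r-|L|\lambda\rangle^{-3}\big),$$
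by (3.2) with $a=0$ and integration by parts. Its $L^1(\mathbb R^2)$ norm is at most $C\|b\|_{C^3}(\tau\lambda)^{1/2}\le Ct(\tau\lambda)^{-\nu}$. The sum over dyadic $\lambda\ge1/\tau$ is $O(t)$. ∎

## §4. A tangent vector field and its commutator relations

In this section $n=2$, $e(a)=(\cos a,\sin a)$ and $x=re(\theta)$. For $t>0$,
$$P=t^mQ,\qquad Q=\Box+\frac{2\gamma}\tau\partial_\tau,\qquad\Box=\partial_\tau^2-\Delta,\qquad[Q,S]=2Q.$$

We first embed the curves in a family. Near $0$ write $\mathcal C_j=\{y\,e(a_j+\frac\pi2)+h_j(y)e(a_j)\}$, with $h_j(0)=h_j'(0)=0$. The $a_j$ are distinct modulo $\pi$. Take a smooth $2\pi$-periodic $\chi$ with $\chi(0)=1$, supported very close to $2\pi\mathbb Z$, and set
$$h(a,y)=\sum_j\big(\chi(a-a_j)h_j(y)-\chi(a-a_j-\pi)h_j(-y)\big),\qquad\mathcal C^a=\{y\,e(a+\tfrac\pi2)+h(a,y)e(a)\}.$$
Then $\mathcal C^{a_j}=\mathcal C_j$ and $\mathcal C^{a+\pi}=\mathcal C^a$.

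For small $r_0$, the signed distance $d(x,a)$ to $\mathcal C^a$, oriented by $e(a)$, is smooth on $\{r\le r_0\}\times S^1$. It satisfies
$$|\nabla_xd|=1,\quad|d|\le r,\quad d=x\cdot e(a)+O(r^2),\quad d(x,a+\pi)=-d(x,a),\quad d(re(a),a)=r.\tag{4.1}$$
For straight lines, $d=x\cdot e(a)$, and all that follows holds with arbitrary $r_0$ and $X=S$.

**Lemma 4.1.** *Let $r_0$ be small. For $0\le\tau<r\le r_0$, the equation $d(x,a)=\tau$ has exactly two solutions $a_\pm(\tau,x)$, and they are smooth. The unit vectors $\omega_\pm=\nabla_xd(x,a_\pm)$ are distinct, and $da_\pm$ is a nonzero multiple of $d\tau-\omega_\pm\cdot dx$. Moreover, there is a vector $Y$ with $Y\cdot\omega_\pm=\tau$ of the form*
$$Y=x+r^2w(r,\theta,\tau^2/r^2),\qquad w\in C^\infty([0,r_0]\times S^1\times[0,1]),\qquad w(r,\theta,1)=0.\tag{4.2}$$

**Proof.** The function $\mathcal D=r^{-1}d(re(\theta),\theta+\psi)=\cos\psi+O(r)$ is smooth up to $r=0$. By (4.1) it attains its extreme values $\pm1$ at $\psi\in\pi\mathbb Z$. Hence $1-\mathcal D^2=k\sin^2\psi$, where $k$ is smooth, $\pi$-periodic in $\psi$, and equal to $1$ at $r=0$.

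Define $\tilde\psi$ by $\cos\tilde\psi=\mathcal D$ and $\sin\tilde\psi=\sqrt k\sin\psi$. For small $r$, the map $\psi\mapsto\tilde\psi$ is a diffeomorphism of the circle. It fixes $0$, commutes with the shift by $\pi$, and is the identity at $r=0$. The equation $d=\tau$ now reads $\tilde\psi=\pm\vartheta$, where $\vartheta=\arccos(\tau/r)$. This gives $a_\pm$, and differentiating $d(x,a_\pm)=\tau$ gives the formula for $da_\pm$.

By (4.1), $\nabla_xd=e(\theta+\tilde\psi+g)$, where $g(r,\theta,\tilde\psi)$ is smooth, $\pi$-periodic in $\tilde\psi$, and zero if $r=0$ or $\tilde\psi=0$. Let $g_e$ and $g_o$ be its even and odd parts in $\tilde\psi$, evaluated at $\vartheta$. Then $\omega_\pm=e(\theta+g_e\pm(\vartheta+g_o))$, and these vectors are distinct because $g_o=O(r\vartheta)$. Take
$$Y=r\,\frac{\cos\vartheta}{\cos(\vartheta+g_o)}\,e(\theta+g_e).$$
Then $Y\cdot\omega_\pm=r\cos\vartheta=\tau$.

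Since $g_o$ is odd and $\pi$-periodic, it vanishes on $\frac\pi2\mathbb Z$. So $\cos(\vartheta+g_o)/\cos\vartheta$ is smooth and equals $1+O(r)$. Thus $Y/r$ is smooth, even and $\pi$-periodic in $\vartheta$, and it equals $e(\theta)$ if $r=0$ or $\vartheta=0$. By Whitney's theorem [17], a smooth even function is a smooth function of the square of the variable. Applied at $\vartheta=0$ and $\vartheta=\pi/2$, it shows that $Y/r$ is a smooth function of $(r,\theta,\cos^2\vartheta)$. This is (4.2). ∎

Define
$$X=\tau\partial_\tau+Y\cdot\nabla\quad\text{for }r\ge\tau,\qquad X=S\quad\text{for }r\le\tau.$$
By (4.2), $X$ is Lipschitz, is tangent to $\Gamma_0$, and satisfies $Xr\ge r/2$ if $r_0$ is small. Also $Xa_\pm=0$ for $r>\tau$.

Let $\mathcal A$ be the algebra of smooth functions of $(r,\theta,\tau/r)\in[0,r_0]\times S^1\times[0,1]$. Let $\mathcal V$ be the set of vector fields $b_0\partial_\tau+b\cdot\nabla$ with coefficients in $\mathcal A$. The derivatives $\partial_\tau,\partial_i$ map $r^k\mathcal A$ to $r^{k-1}\mathcal A$. Hence $X\mathcal A\subset\mathcal A$ and $[X,\mathcal V]\subset\mathcal V$.

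**Lemma 4.2.** *In $0<\tau<r\le r_0$ one has*
$$PX^k=\sum_{j\le k}\big(A_{kj}X^jP+t^mB_{kj}X^j\big),\qquad A_{kj}\in\mathcal A,\quad B_{kj}\in\mathcal V.\tag{4.3}$$
*In $r<\tau$ the same identity holds with constant $A_{kj}$ and with $B_{kj}=0$.*

**Proof.** Put $z=Y-x$. By (4.2), $\nabla z\in r\mathcal A$, $z_\tau\in\tau\mathcal A$ and $Qz\in\mathcal A$. We have
$$[Q,X]=2Q+q(\partial)+(Qz)\cdot\nabla,\qquad q(\lambda,\xi)=2\lambda\,z_\tau\cdot\xi-2\sum_{i,j}(\partial_iz_j)\xi_i\xi_j.$$
Let $p=\lambda^2-|\xi|^2$, and let $p(\cdot,\cdot)$ be its polarization. The symbol $2p+q$ of the commutator takes the value $2p(dh,dXh)-X(p(dh))$ on a differential $dh$. Taking $h=a_\pm$ shows that $q(da_\pm)=0$.

Put $\mu=\tau/|Y|\in(\tau/r)\mathcal A$ and $\ell=(\tau\lambda+Y\cdot\xi)/|Y|$. Let $\xi_\perp$ be the component of $\xi$ orthogonal to $Y$. In the variables $(\lambda,\xi_\perp,\ell)$,
$$p|_{\ell=0}=(1-\mu^2)\lambda^2-\xi_\perp^2,\qquad q|_{\ell=0}=q_0\lambda^2+q_1\lambda\xi_\perp+q_2\xi_\perp^2.$$
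Here $q_1,q_2\in r\mathcal A$, and $q_0=q(1,-\mu Y/|Y|)\in\tau\mathcal A$.

The independent covectors $da_\pm$ lie in the plane $\ell=0$, and both quadratic forms vanish on them. Hence $q=Ap$ on that plane, with $A=-q_2\in r\mathcal A$. Comparing coefficients of $\lambda^2$ gives the better property
$$A=q_0+\mu^2A\in\tau\mathcal A.$$

Thus $q=Ap+\ell\,b$, where $b$ is a linear form with coefficients in $r\mathcal A$. Since $|Y|/r$ is invertible in $\mathcal A$, it follows that $q(\partial)\in A\Box+\mathcal VX+\mathcal V$. Moreover, $A\Box-AQ=-2\gamma(A/\tau)\partial_\tau\in\mathcal V$. Therefore
$$[Q,X]\in(2+A)Q+\mathcal VX+\mathcal V.$$
Since $Xt^m=2\nu mt^m$, this is (4.3) for $k=1$. The general case follows by induction, using $X\mathcal A\subset\mathcal A$ and $[X,\mathcal V]\subset\mathcal V$. In $r<\tau$, use $PS=(S+4\nu)P$. ∎

## §5. Local existence

**Proof of Theorem 1.1.** In case (a), Lemma 3.2 gives $\|u_0\|_{L^\infty}\le CT\|\varphi\|_{L^\infty}$ and $\|EF\|_{L^\infty}\le CT^2\|F\|_{L^\infty}$. So $u\mapsto u_0+Ef(\cdot,\cdot,u)$ is a contraction of a ball in $L^\infty([0,T]\times\mathbb R^2)$ for small $T$.

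In case (b) we may assume $\sigma\le1$. By (3.3), $u_0\in C([0,T],\mathbb A^\sigma)$, and $E$ has norm $O(T^2)$ on this space. By Lemma 2.2 the same map is a contraction of a ball there. Under $(B_2)$, Lemma 2.1 allows $\sigma=\nu$ and gives $\varphi\in H^{\frac12-}$.

Uniqueness holds in a local form. Let two bounded solutions have the same data on $B(x_0,L)$ and the same nonlinearity in $K=\{|x-x_0|+\tau<L\}$. By finite speed and the bound $|R|\le Ct$, their difference $v$ satisfies
$$\|\mathbf 1_Kv(t)\|_{L^2}\le C\int_0^t\|\mathbf 1_Kv(t')\|_{L^2}\,dt'.$$
So $v=0$ in $K$.

Now let $\varphi\in H^s$, $s\ge0$. For bounded $u$ and $s'\ge0$, Moser's inequality gives $\|f(t,\cdot,u)\|_{H^{s'}}\le C(1+\|u\|_{H^{s'}})$. We have $f(\cdot,\cdot,u)\in L^\infty_tL^2_x$, and $E$ gains $2\nu$ derivatives by (3.3). After finitely many steps, $u$ and $f(\cdot,\cdot,u)$ lie in $L^\infty([0,T],H^{s+2\nu})$. Then (3.3) and dominated convergence give (1.2). ∎

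The same estimates show that the nonlinear part is smoother than $u_0$. For $t>0$,
$$u(t)-u_0(t)\in H^{s+2\nu+1-\gamma},\qquad\text{and in case (b)}\quad u(t)-u_0(t)\in\mathbb A^{\sigma+1-\gamma}.\tag{5.1}$$
If $\varphi\in C_0^\infty$, then (1.2) and the equation give $u\in C^\infty([0,T]\times\mathbb R^n)$. By local uniqueness, $u$ is therefore smooth near $(0,y)$ whenever $\varphi$ is smooth near $y$.

## §6. Smoothness off the characteristic surfaces

**Proposition 6.1.** *Assume $(B_1)$, and let $r_1=\min(R_0,r_0/3)$. A bounded solution on $[0,T]$ satisfies $X^ku\in L^p(\{0<t<T,\ r+\tau<r_1/2\})$ for all $k$ and all $p<\infty$.*

**Proof.** *Step 1: approximation.* Modify $f$ outside the range of $u$ so that it has compact support in $u$. Multiply $f$ and $\varphi$ by a radial cutoff supported in $r<r_1$ and equal to $1$ for $r\le r_1/2$. The new problem has a bounded solution on every finite time interval, by Lemma 3.2. By local uniqueness it agrees with $u$ in the region in question. We call it $u$ again and work in $\tau\le r_1$.

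At $t=0$ we have $a:=a_+(0,x)=\theta+\frac\pi2+O(r)$, so $(r,a)$ are smooth coordinates on $[0,r_0]\times S^1$. Each $\mathcal C_j$ consists of two lines $a=\text{const}$. In these coordinates, $X_0=Y(0,x)\cdot\nabla$ is a smooth multiple of $r\partial_r$, and all $(r\partial_r)^k\varphi$ are bounded by $(B_1)$.

Let $\chi_0$ be smooth, zero on $[0,1]$ and equal to $1$ on $[2,\infty)$. Let $\varphi_\varepsilon$ be $\chi_0(r/\varepsilon)$ times a mollification of $\varphi$ in the variable $a$, and put $f_\varepsilon=\chi_0(r/\varepsilon)f$. Then $\varphi_\varepsilon\in C_0^\infty$, and each $X_0^k\varphi_\varepsilon$ is bounded uniformly in $\varepsilon$.

The corresponding solutions $u_\varepsilon$ are smooth and uniformly bounded. They are supported in $r\le2r_1$ and vanish for $r+\tau<\varepsilon$. By Gronwall's inequality they converge to $u$ in $L^2$. All constants below are independent of $\varepsilon$.

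*Step 2: the linear estimate.* Put $v_j=X^ju_\varepsilon$. This function is smooth on each closed side of $\Gamma_0$. It is continuous across $\Gamma_0$, because $X$ is continuous and tangent to $\Gamma_0$. The jump of its gradient is therefore conormal to $\Gamma_0$. Since $\Gamma_0$ is characteristic, $Pv_j$ has no singular part on $\Gamma_0$. Hence (4.3), applied to $u_\varepsilon$, holds in distributions, with the coefficients defined piecewise.

The initial data of $v_j$ are $v_j(0)=0$ and $\partial_tv_j(0)=(2\nu+X_0)^j\varphi_\varepsilon$. They are uniformly bounded in $L^2$.

Cut the coefficients of $B_{kj}$ off outside the support of $u_\varepsilon$. Up to a constant factor they satisfy the hypotheses of Lemma 2.3. Since $t^m\partial_\tau=t^{m/2}\partial_t$ and $t^{m/2}=\tau/(2\nu t)$, we obtain
$$\|\langle\tau D\rangle^{-\gamma}t^mB_{kj}v_j\|_{L^2}\le C\mathcal N[v_j](t).$$
Let $\mathcal N_k=\sum_{j\le k}\mathcal N[v_j]$, which is bounded for fixed $\varepsilon$. Let $\Omega_t=\{0<t'<t,\ r<2r_1\}$. By (3.4),
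$$\mathcal N_k(t)\le C+C\int_0^t\mathcal N_k\,dt'+C\sum_{j\le k}\big\|X^j\big(f_\varepsilon(\cdot,\cdot,u_\varepsilon)\big)\big\|_{L^2(\Omega_t)}.\tag{6.1}$$

*Step 3: the nonlinear estimate.* Both $r$ and $t$ increase along $X$. So each orbit meets $\Omega_t$ in a half-line $(-\infty,\sigma_0)$ of the flow parameter $\sigma$. Label the orbits by the point $y$ where they cross $\{r+\tau=3r_1\}$. Lebesgue measure becomes $\mathcal J\,d\sigma\,dy$, with $|\partial_\sigma\log\mathcal J|=|\operatorname{div}X|\le C$.

Cut each half-line into unit intervals $I$. On each of them, $\mathcal J$ varies by at most a fixed factor, and the Gagliardo–Nirenberg inequality reads
$$\int_I|g^{(j)}|^{2k/j}\le C\|g\|_{L^\infty}^{2k/j-2}\sum_{i\le k}\int_I|g^{(i)}|^2,\qquad1\le j\le k.$$
Summing over the intervals and integrating in $y$ gives
$$\int_{\Omega_t}|v_j|^{2k/j}\le C\sum_{i\le k}\int_{\Omega_t}|v_i|^2\le C\int_0^t\mathcal N_k^2\,dt'.\tag{6.2}$$

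For $j\le k$, $X^j(f_\varepsilon(\cdot,\cdot,u_\varepsilon))$ is a sum of uniformly bounded functions times products $v_{j_1}\cdots v_{j_l}$, with $j_i\ge1$ and $\sum j_i\le k$. By Young's inequality, the square of such a product is at most $1+\sum_i|v_{j_i}|^{2k/j_i}$. So (6.1) and (6.2) yield
$$\mathcal N_k(t)^2\le C+C\int_0^t\mathcal N_k^2\,dt'.$$
Thus $\mathcal N_k\le C_k$. By (6.2), $v_j$ is bounded in $L^{2k/j}$ for every $k\ge j$. Let $\varepsilon\to0$. ∎

In the next statement $n\ge2$, $x=(x',x'')\in\mathbb R^2\times\mathbb R^{n-2}$ and $r=|x'|$. The curves and the field $X$ refer to the variables $(t,x')$.

**Proposition 6.2.** *Let $r_*\le r_0$ and $G=\{0<t<T,\ r+\tau<r_*\}$. Assume that $\varphi$ is smooth at every $x$ with $0<r<r_*$ and $x'\notin\bigcup\mathcal C_j$. Let $u$ be a bounded solution with $X^k\partial_{x''}^\alpha u\in L^p_{loc}(G)$ for all $k$, $\alpha$ and $p<\infty$. Then $u$ is $C^\infty$ in $G$ off $\{r=\tau\}\cup\bigcup_j\{d_j(x')=\pm\tau\}$.*

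**Proof.** We use microlocal elliptic regularity in the following form: if a smooth vector field $V$ satisfies $V^ku\in L^2_{loc}$ for all $k$, then the symbol of $V$ vanishes on $WF(u)$.

*The region $r<\tau$.* No nonzero null covector annihilates all of $X,\partial_3,\dots,\partial_n$. So $WF(u)$ misses the characteristic set of $P$. If $u\in H^s_{loc}$ with $s\ge0$, then $Pu\in H^s_{loc}$ by Moser's inequality, and hence $u\in H^{s+2}_{loc}$. Iterating from $s=0$ gives $u\in C^\infty$.

*The region $r>\tau$.* Put $L_\pm=\partial_\tau+\omega_\pm\cdot\nabla_{x'}$. These null fields are independent and Lorentz-orthogonal to $X\neq0$. So $L_+,L_-,X$ form a frame in $(\tau,x')$, and
$$\partial_\tau^2-\Delta_{x'}=cL_+L_-+c'X^2+\text{first-order terms},\qquad c\ne0.$$
Since $X$ and $L_\pm$ span $\ker da_\pm$, we also have $[X,L_\pm]\in\operatorname{span}(X,L_\pm)$.

The equation takes the form $L_+L_-u=b_1L_-u+b_2L_+u+g_0$, with smooth $b_1,b_2$. For $v=L_-u-b_2u$ it becomes
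$$L_+v=b_1v+g.\tag{6.3}$$
Here $g_0$ and $g$ are linear combinations, with smooth coefficients, of $u$, $Xu$, $X^2u$, $\Delta_{x''}u$ and $f(t,x,u)$.

Fix a point $p_0\in G$ with $r>\tau$ that lies on none of the surfaces $d_j=\pm\tau$. Follow the integral curve of $L_+$ backward from $p_0$. Along it, $r-\tau$ does not decrease, $r+\tau$ does not increase, and $a_+$ is constant. It therefore reaches $t=0$ at a point with $x'\in\mathcal C^{a_+}\setminus\{0\}$.

By the choice of $p_0$, $a_+\not\equiv a_j\pmod\pi$ for all $j$. By Lemma 4.1 with $\tau=0$, this $x'$ lies on no $\mathcal C_j$. So $u$ is smooth near the end point. We can thus choose a flow box $\mathcal T$ for $L_+$, relatively compact in $G\cap\{r>\tau\}$, that contains $p_0$ and near whose initial face $u$ is smooth.

Let $\mathcal D_{k,l}$ be the span, over smooth functions, of the words of length at most $l$ in $L_-,X,\partial_3,\dots,\partial_n$ that contain at most $k$ factors $L_-$. We claim that
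$$Wu\in L^p(\mathcal T)\qquad\text{for all }W\in\mathcal D_{k,l},\text{ all }l,\text{ and all }p<\infty.\tag{6.4}$$
For $k=0$ this is the hypothesis. Assume it for $k$. The chain rule and Hölder's inequality give $Wg\in L^p(\mathcal T)$ for all these $W$.

We have $[L_+,L_-]\in\operatorname{span}(L_+,L_-,X)$, $[L_+,X]\in\operatorname{span}(L_+,X)$, and $[L_+,\partial_i]=0$ for $i\ge3$. Induction on the length gives
$$L_+\mathcal D_{k,l}\subset\mathcal D_{k,l}L_++\mathcal D_{k,l}.$$
Let $\mathbf v$ be the vector of all $Wv$, where $W$ runs over the words in $\mathcal D_{k,l}$. By (6.3) it solves a system $L_+\mathbf v=\mathbf M\mathbf v+\mathbf g$, with $\mathbf M$ smooth and $\mathbf g\in L^p(\mathcal T)$. Since $\mathbf v$ is smooth near the initial face, integration along $L_+$ gives $\mathbf v\in L^p(\mathcal T)$.

Hence $WL_-u=Wv+W(b_2u)\in L^p(\mathcal T)$. In a word with $k+1$ factors $L_-$, one such factor can be moved to the far right, at the cost of shorter words with at most $k+1$ such factors. Induction on the length now proves (6.4) for $k+1$.

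In particular, $L_-^ku\in L^2$ near $p_0$ for all $k$. Exchanging $+$ and $-$ gives the same for $L_+^ku$. The fields $L_+,L_-,X,\partial_3,\dots,\partial_n$ span the tangent space, so $WF(u)$ is empty over $p_0$. ∎

**Proof of Theorems 1.2 and 1.3(i).** Combine Propositions 6.1 and 6.2, with $r_*=r_1/2$. The time $t=T$ is included because the modified solution in Step 1 exists beyond $T$. For straight lines $r_0$ is arbitrary, and under $(A_3)$ so is $R_0$. ∎

**Proof of Theorem 1.4(i), (ii).** Take $\lambda$ near $1$. Take $y=0$ in case (i), and a small $y\in\{0\}\times\mathbb R^{n-2}$ in case (ii). The function $u_{\lambda,y}(t,x)=u(\lambda^{2\nu}t,\lambda x+y)$ solves (1.1) with datum $\lambda^{2\nu}\varphi(\lambda x+y)$ and nonlinearity $\lambda^{4\nu}f(\lambda^{2\nu}t,\lambda x+y,\cdot)$.

The polyhedra are invariant under $x\mapsto\lambda x+y$. By Lemma 2.1, the datum therefore depends smoothly on $(\lambda,y)$ in $\mathbb A^{-\nu}$. By Lemma 2.2, for small $T$ the contraction of §5 is uniform and smooth in these parameters. So its fixed point $u_{\lambda,y}$ depends smoothly on them in $C([0,T],\mathbb A^\nu)\subset L^\infty$.

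Differentiating at $(1,0)$ gives $S^ku\in L^\infty$ in case (i), and $S^k\partial_{x''}^\alpha u\in L^\infty$ in case (ii). Since $S$ is timelike in $|x|<\tau$, the first part of the proof of Proposition 6.2 gives (i). For (ii), apply Proposition 6.2 with $X=S-x''\cdot\nabla_{x''}$. Finally, decrease $T$ slightly. ∎

## §7. Singularities that do occur

**Proof of Theorem 1.3(ii), (iii).** Take $T$ from case (b) of Theorem 1.1, with $\sigma=\nu$, and fix $0<t\le T$. By (5.1) and (3.2),
$$u(t)-u_0(t)\in H^{1+3\nu-}\cap\mathbb A^{1-\gamma},\qquad u_0(t)=\sum_\pm e^{\pm i\tau|D|}b_\pm(D)\varphi\mod\mathcal S.\tag{7.1}$$
Here $b_\pm$ are elliptic symbols of order $\gamma-1$. The operator $e^{\pm i\tau|D|}$ carries the microlocal Sobolev regularity at $(y,\xi)$ to $(y\mp\tau\xi/|\xi|,\xi)$.

(ii) The function $\varphi$ is not microlocally $H^{1/2}$ at $(y,e_j)$, and it is smooth near $y\pm2\tau e_j$. So at each point $(y\pm\tau e_j,e_j)$, exactly one of the two terms of $u_0(t)$ is singular. That term is not microlocally in $H^{3/2-\gamma}=H^{1+\nu}$. By (7.1), neither is $u(t)$. Finally, $1+\nu=\frac{m+3}{m+2}$.

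(iii) Suppose that $u(t)$ is smooth near a point $x_0$ off the axes with $|x_0|=\tau$. Take $\zeta\in C_0^\infty$, equal to $1$ near $x_0$ and supported in a small disc where $u(t)$ is smooth. Take a symbol $\chi(\xi)$ of order zero, supported in a very narrow cone around the direction of $x_0$, and equal to $1$ for large $\xi$ in a smaller cone.

On the support of $\chi$, integration by parts shows that $\hat\varphi$ is a symbol with leading term $-J/(\xi_1\xi_2)$. By nonstationary phase, $g_\pm=\chi(D)e^{\pm i\tau|D|}b_\pm(D)\varphi$ is smooth and rapidly decreasing away from a short arc around $\mp x_0$. Thus $\zeta\chi(D)u_0(t)-g_-\in\mathcal S$.

By pseudolocality, $\zeta\chi(D)u(t)\in C_0^\infty$. So (7.1) implies $g_-\in\mathbb A^{1-\gamma}$. But $|\hat g_-(\xi)|\ge c|\xi|^{\gamma-3}$ for large $\xi$ in an open cone, and $\int|\xi|^{-2}d\xi$ diverges there. This is a contradiction. The points on the axes are covered because the singular support is closed. ∎

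**Proof of Theorem 1.4(iii).** Let $\tau(t_*)=1$, $x_*=(\frac56,\frac56,\frac13)$ and $\omega=(\frac23,\frac23,-\frac13)$. Note that $|\omega|=1=\sum\omega_i$. Along the ray $x=x_*+(\tau-1)\omega$ we have
$$\tau-x_i=(\tau-\tfrac12)(1-\omega_i),\qquad\text{and}\qquad x_i>0\ \text{ for }\tfrac14\le\tau\le\tfrac32.\tag{7.2}$$
So the ray meets the three surfaces $x_i=\tau$ simultaneously, at $\tau=\frac12$.

*Step 1: scaling.* Let $u^\varepsilon$ be the solution with datum $\varepsilon\varphi$. If $\varepsilon_0$ is small, the contraction in the complex algebra $C([0,2t_*],\mathbb A^\nu)$ shows that $u^\varepsilon$ is bounded and holomorphic for complex $|\varepsilon|<2\varepsilon_0$. By local uniqueness, for small $\kappa>0$,
$$u^{\kappa^2}(t,x)=\kappa\,u(\kappa t,\kappa^{(m+2)/2}x)\qquad\text{if }|x|+\tau<10,\ t\le2t_*.$$

Suppose that $u$ is smooth near $(\kappa_0t_*,\kappa_0^{(m+2)/2}x_*)$ for some small $\kappa_0$. Then, for $\varepsilon$ in a nondegenerate interval $I\subset(0,\varepsilon_0)$, the functions $u^\varepsilon$ are smooth, with uniform bounds, on a fixed neighborhood $U$ of $(t_*,x_*)$. We derive a contradiction.

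*Step 2: testing.* Geometric optics gives functions
$$Z_\lambda=e^{i\lambda(\tau-\omega\cdot x)}a_\lambda,\qquad a_\lambda\sim\sum_{k\ge0}\lambda^{-k}a_k,\qquad a_0=t^{-m/4}b\big(x-x_*-(\tau-1)\omega\big),$$
supported in a thin tube around the ray, with $PZ_\lambda=O(\lambda^{-\infty})$ for $\frac14\le\tau\le\frac32$. Here $b\ge0$ is smooth with small support, and $b(0)>0$.

Choose a smooth $\chi(t)\ge0$, equal to $1$ for $\frac13\le\tau\le1$ and supported in $\frac14<\tau<1+\delta$. Take $\delta$ and the tube so small that the part of the tube with $1\le\tau\le1+\delta$ lies in $U$. In the part with $\frac14\le\tau\le\frac13$, we have $x_i>\tau$ for all $i$ by (7.2), and so $u^\varepsilon=0$ there. Consequently, uniformly for $\varepsilon\in I$,
$$F_\lambda(\varepsilon):=\int(u^\varepsilon)^3\chi Z_\lambda\,dt\,dx=\int u^\varepsilon\big(\chi PZ_\lambda+[P,\chi]Z_\lambda\big)\,dt\,dx=O(\lambda^{-\infty}).$$

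The functions $F_\lambda$ are holomorphic and uniformly bounded on $|\varepsilon|<2\varepsilon_0$. The two-constants theorem gives $\sup_{|\varepsilon|\le\varepsilon_0}|F_\lambda|\le C(\sup_I|F_\lambda|)^\beta$ for a fixed $\beta>0$. Hence the coefficient of $\varepsilon^3$ in $F_\lambda$ satisfies
$$\int(v_1+v_2+v_3)^3\chi Z_\lambda\,dt\,dx=O(\lambda^{-\infty}),\tag{7.3}$$
where $v_i(t,x_i)$ is the linear solution with datum $\mathbf 1_{\{x_i<0\}}$.

*Step 3: evaluation.* Poisson's formula $j_\nu(z)=c_\nu\int_{-1}^1e^{izy}(1-y^2)^{-\gamma}dy$, with $c_\nu>0$, shows that on the tube
$$v_i=c_\nu t\int_{\min(x_i/\tau,1)}^1(1-y^2)^{-\gamma}dy=(\tau-x_i)_+^{1-\gamma}G_i,$$
with $G_i$ smooth and positive.

A term of (7.3) that lacks some $v_i$ is $O(\lambda^{-\infty})$, by integration by parts in $x_i$, because $\omega_i\ne0$. In the remaining term $6v_1v_2v_3$, put $z_i=\tau-x_i$. Since $\sum\omega_i=1$, the phase becomes $\omega\cdot z$. The Fourier transform of $z_+^{1-\gamma}$ is homogeneous of degree $\gamma-2$ and nonzero on both half-lines. So this term equals
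$$c\,\lambda^{-3(2-\gamma)}\Big(\int\chi\,(G_1G_2G_3a_0)\big|_{z=0}\,dt+o(1)\Big),\qquad c\ne0.$$
The integrand is nonnegative, and it is positive at $\tau=\frac12$ by (7.2). This contradicts (7.3).

Finally, the sums $\sum_{i\in I'}x_{*,i}^2$ over nonempty $I'\subset\{1,2,3\}$ take only the values $\frac4{36},\frac{25}{36},\frac{29}{36},\frac{50}{36},\frac{54}{36}$. None of them equals $1$. ∎
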